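\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\D{\Delta}
\def\k{\mathbf{k}}
\def\q{\mathbf{q}}
\def\x{\mathbf{x}}
\def\Re{\operatorname{Re}}
\newcommand{\vev}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{de Sitter locality from crossing and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Huang and Lipstein proposed that the quartic effective field theory (EFT) of a conformally coupled scalar in dS$_4$ can be recovered from crossing symmetry and two constraints on anomalous dimensions, and verified this up to spin two. We prove their proposal for all spins and show that the two constraints are equivalent to positivity of the late-time state. Positivity also works where anomalous dimensions carry too little information. At first order in the coupling, we show that crossing-symmetric correlators with polynomial Mellin amplitudes are positive if and only if they come from a local de Sitter vertex, whose couplings are real if and only if a discrete symmetry holds. This applies in any dimension, at any multiplicity, and to any number of scalars with non-resonant masses. We also reconstruct the shift-symmetric EFT of a massless scalar in dS$_4$ from its infrared finite four-point functions.
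\end{abstract}

\section{Introduction}

In Anti-de Sitter space, the first-order solutions of crossing with bounded spin correspond to local bulk interactions \cite{HPPS,Penedones}. The same statement fails in de Sitter space. A bulk scalar gives rise to two late-time operators $O_\pm$, and crossing allows an independent interaction for each of their correlators. Bulk perturbation theory shows that only special combinations occur \cite{ST1,ST2}. They are generated by an action in Euclidean AdS (EAdS) with twice as many fields \cite{DGK}, known as the shadow action. To derive de Sitter locality, one needs a boundary principle that selects these combinations.

Dey, Huang and Lipstein (DHL) proposed such a principle for a conformally coupled scalar in dS$_4$ \cite{DHL}. It consists of two conditions on double-trace anomalous dimensions, the unmixing and cross-channel constraints. They showed by direct computation that these reproduce the shadow action up to spin two, or six derivatives. Higher spins were not treated, the constraints were postulated, and the massless shift-symmetric theory was posed as an open problem.

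We address these three points and extend the reconstruction to other masses, dimensions and multiplicities. The main idea is that $O_+$ and $O_-$ act on one Hilbert space, in which a combination of $O_+$ and the shadow of $O_-$ annihilates the free vacuum. Positivity is therefore saturated at zeroth order, and at first order it yields equalities. These turn out to be the relations among the couplings of the shadow action.

Several ingredients are known. The oscillator form of $O_\pm$ is discussed in \cite{SS}, and positivity of late-time correlators in \cite{DGK,HPV}. The sine factor in \eqref{sine} below was obtained from the bulk in \cite{ST1,ST2,DGK}; our result is the converse. Our reality condition is a form of the phase condition on contact diagrams in \cite{GJP,GTW}. Contact four-point functions were classified in \cite{ABLP} by prescribing their singularities in momentum space. The partial wave methods we use come from \cite{CGP,BEPS}.

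Section \ref{overview} states the assumptions and results. Section \ref{cft} collects properties of contact correlators. Section \ref{boundary} solves the boundary constraints, and Section \ref{bulk} identifies the solutions with in-in correlators. Section \ref{conclusion} concludes. Appendix \ref{appA} derives the partial wave expansion, and Appendix \ref{appB} removes an assumption on two-point functions.

\section{Overview}\label{overview}

\subsection{de Sitter correlators}

We use the metric $ds^2=(d\x^2-d\eta^2)/\eta^2$ on dS$_{d+1}$ and set $h=d/2$. A scalar of mass $m$ has late-time dimensions
\begin{equation}
\D_\pm=h\pm\nu,\qquad \nu=\sqrt{h^2-m^2},
\end{equation}
where $\nu$ is real or imaginary. We assume $\nu\notin\mathbb Z$, and $m^2>0$ except in Theorem \ref{thm3}. The function $f_k(z)=z^hK_\nu(kz)$ is real for $z>0$, and
\begin{equation}\label{f}
f_k(z)=\sum_\pm c_\pm(k)\,z^{\D_\pm}\big(1+O(k^2z^2)\big),\qquad c_\pm(k)=\tfrac12\Gamma(\mp\nu)(k/2)^{\pm\nu}.
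\end{equation}
The Bunch--Davies mode function is $f_k(e^{-i\pi/2}|\eta|)/\sqrt\pi$. The coefficients of $|\eta|^{\D_\pm}$ in the free field are therefore
\begin{equation}\label{O}
O_\pm(\k)=\frac{c_\pm(k)}{\sqrt\pi}\Big(e^{-i\pi\D_\pm/2}\,a_\k+e^{i\pi\D_\pm/2}\,a^\dagger_{-\k}\Big),\qquad
[a_\k,a^\dagger_{\k'}]=(2\pi)^d\delta(\k-\k').
\end{equation}
The matrix of phases has determinant $-2i\sin\pi\nu\neq0$. We can thus read \eqref{O} as a boundary definition of $a$ and $a^\dagger$ in terms of two canonically conjugate primaries. Operators are smeared with smooth functions of compact support in $\k\ne0$. There may be several species with different masses, and we suppress the species label.

We consider translation-invariant correlators
\begin{equation}
\vev X=\vev X_0+g\vev X_1+\cdots,\qquad \vev{X^\dagger}=\overline{\vev X},
\end{equation}
where $X$ is a polynomial in the $O_\pm$, $\vev{\cdot}_0$ is the Fock vacuum and $g>0$ is small. A prime on a correlator means that $(2\pi)^d\delta(\sum\k_i)$ has been removed. We will use four conditions.
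\begin{itemize}
\item[(F)] The one- and two-point functions receive no correction at order $g$.
\item[(C)] At order $g$, the connected $p$-point functions with $p\geq3$ are crossing symmetric and have polynomial Mellin amplitudes. Only finitely many are non-zero.
\item[(P)] If $\vev{X^\dagger X}_0=0$, then $\vev{X^\dagger X}_1\geq0$.
\item[(R)] The exchange $a_\k\leftrightarrow a^\dagger_{-\k}$ multiplies each connected correlator at order $g$ by $(-1)^{d+1}$.
\end{itemize}
For $p=4$, condition (C) is the bounded-spin hypothesis of \cite{HPPS}, in the Mellin form derived in \cite{DHL}. The correlators in (C) are defined as distributions by analytic continuation in the dimensions, with no further contact terms added. Condition (P) says that norms are non-negative to first order. When the dimensions are integers, the exchange in (R) is simply $O_\D\to(-1)^\D O_\D$.

We call the masses \emph{non-resonant} if, for each set of external species appearing in (C) and all signs $\sigma_i=\pm$,
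\begin{equation}\label{nonres}
\Sigma\equiv\sum_{i=1}^p\D_{\sigma_i}\notin\{d,\,d-2,\,d-4,\dots\}.
\end{equation}
This excludes late-time logarithms. It holds for all heavy fields, and for four conformally coupled scalars in dS$_4$.

\subsection{Main results}

A \emph{vertex} $V(\phi_1,\dots,\phi_p)$ is a multilinear expression in the fields and finitely many covariant derivatives, contracted with the metric. A vertex that is symmetric in the fields of each species is equivalent to a term in a Lagrangian. Its EAdS contact diagram is
\begin{equation}\label{W}
W_V^{\sigma}=\int_{\rm EAdS}V(\mathcal K_{\D_{\sigma_1}},\dots,\mathcal K_{\D_{\sigma_p}}),\qquad
\mathcal K_\D=C_\D\Big(\frac{z}{z^2+(\x-\x_i)^2}\Big)^{\D},
\end{equation}
with $C_\D=\Gamma(\D)/[2\pi^h\Gamma(\D+1-h)]$. Define $\kappa_\pm=\mp2\sin\pi\nu$ and $\theta=\frac\pi2(\Sigma-d)$. Let $\bar V$ be the vertex with complex conjugate couplings.

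\begin{theorem}\label{thm1}
Assume (F) and (C) for any number of scalars with non-resonant masses, in any dimension. Then (P) holds if and only if there are symmetric vertices $V$, with complex couplings independent of the signs $\sigma_i$, such that
\begin{equation}\label{main}
\vev{O_{\sigma_1}\cdots O_{\sigma_p}}_{1,\rm conn}=\frac{ie^{i\theta}\,W^\sigma_{\bar V}-ie^{-i\theta}\,W^\sigma_V}{\prod_i\kappa_{\sigma_i}}.
\end{equation}
Conditions (P) and (R) both hold if and only if these are the Bunch--Davies in-in correlators of a real local Lagrangian in dS$_{d+1}$. In that case
\begin{equation}\label{sine}
\vev{O_{\sigma_1}\cdots O_{\sigma_p}}_{1,\rm conn}=-\frac{2\sin\theta}{\prod_i\kappa_{\sigma_i}}\,W^\sigma_V .
\end{equation}
\end{theorem}

For the quartic theory of one scalar with $\Re\nu<d/4$, Appendix \ref{appB} derives \eqref{main} from positivity even when the two-point functions are corrected at order $g$.

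The setting of \cite{DHL} is $d=3$, $\D_+=2$, $\D_-=1$, with three non-zero Mellin amplitudes $\mathcal M_{++++}$, $\mathcal M_{----}$ and $\mathcal M_{++--}$. Condition (R) is then automatic. The operators $[O_+O_+]_{n,\ell}$ and $[O_-O_-]_{n+1,\ell}$ both have twist $4+2n$. They mix through a $2\times2$ anomalous dimension matrix $M_{n,\ell}$, which is taken to be zero for odd $\ell$. The operators $[O_+O_-]_{n,\ell}$ have twist $3+2n$ and anomalous dimension $\gamma^{\rm pure}_{n,\ell}$. The DHL constraints require the eigenvalues of $M_{n,\ell}$ to be $0$ and $\gamma^{\rm pure}_{n+1/2,\ell}$. Equivalently,
\begin{equation}\label{DHL}
\det M_{n,\ell}=0,\qquad \operatorname{tr}M_{n,\ell}=\gamma^{\rm pure}_{n+\frac12,\ell}\qquad (n,\ell\geq0).
\end{equation}
We will see that $\gamma^{\rm pure}_{n,\ell}$ is rational in $n$, so the shift by $\frac12$ is unambiguous.

\begin{theorem}\label{thm2}
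In this setting, let the three Mellin amplitudes be real crossing-symmetric polynomials of any degree. The following are equivalent:
\begin{itemize}
\item[(a)] they are the in-in correlators of a local quartic EFT of one scalar in dS$_4$;
\item[(b)] they satisfy the constraints \eqref{DHL};
\item[(c)] they satisfy positivity (P).
\end{itemize}
\end{theorem}

For a massless scalar in dS$_4$ we have $\D_+=3$ and $\D_-=0$. Here we make a Mellin space assumption only about $\vev{O_+O_+O_+O_+}$. Its Fourier transform needs a regulator. Consider four identical operators of dimension $3-\epsilon$ whose Mellin amplitude is a symmetric polynomial of bounded degree, with real coefficients analytic at $\epsilon=0$. If the momentum space correlator has a limit as $\epsilon\to0$ for all $\k_i\neq0$, we call the limit an \emph{infrared finite contact correlator}.

\begin{theorem}\label{thm3}
Let $d=3$ and $m=0$, and assume (F), (P) and (R). Suppose that the only connected correlators at order $g$ are four-point functions, and that $\vev{O_+O_+O_+O_+}_{1}$ is an infrared finite contact correlator. Then all the correlators are those of a local EFT invariant under $\phi\to\phi+{\rm const}$, up to a local canonical transformation $O_-\to O_-+{\rm const}\times g\,O_-^3$.
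\end{theorem}

\section{CFT in Mellin and momentum space}\label{cft}

The properties in this section hold for every choice of the signs $\sigma_i$, and make no use of de Sitter dynamics.

\subsection{Polynomial Mellin amplitudes}\label{mellin}

Let $\delta_{ij}$ be the Mellin variables. Consider a vertex in which $n_{ij}$ derivatives on $\phi_i$ are contracted with derivatives on $\phi_j$, and put $N=\sum_{i<j}n_{ij}$. Up to an overall constant, its Mellin amplitude is the polynomial \cite{Penedones}
\begin{equation}\label{top}
\mathcal M=\prod_i\frac{C_{\D_i}}{\Gamma(\D_i)}\Big[\Gamma\Big(\frac{\Sigma-d}2+N\Big)\prod_{i<j}(-2\delta_{ij})^{n_{ij}}+\text{lower degree}\Big].
\end{equation}
Because $\nu\notin\mathbb Z$ and \eqref{nonres} holds, all coefficients are finite and the leading one is non-zero. By induction on the degree, every correlator with a polynomial Mellin amplitude equals $W_V^\sigma$ for some vertex $V$.

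For $p=4$, integration by parts and the free field equations reduce any vertex to a combination of those in which only $n_{12}$ and $n_{23}$ are non-zero. This reduction involves the masses but not the signs $\sigma_i$. The remaining vertices have linearly independent leading terms $s^{n_{12}}t^{n_{23}}$. Hence if $W_V^\sigma=0$ for one choice of signs, then $V$ reduces to zero. We identify quartic vertices that have the same reduction.

\subsection{Momentum space}

The Fourier transform of the bulk-to-boundary propagator is
\begin{equation}
\hat{\mathcal K}_{\D_\pm}=\frac{(k/2)^{\pm\nu}}{\Gamma(1\pm\nu)}f_k(z)=\frac{\kappa_\pm c_\pm(k)}{\pi}f_k(z),
\end{equation}
where the second form follows from the reflection formula for $\Gamma$. Therefore
\begin{equation}\label{WI}
(W_V^\sigma)'=I_V\prod_i\frac{\kappa_{\sigma_i}c_{\sigma_i}(k_i)}{\pi},\qquad
I_V=\int_0^\infty\frac{dz}{z^{d+1}}\,V\big(f_{k_1}e^{-i\k_1\cdot\x},\dots,f_{k_p}e^{-i\k_p\cdot\x}\big).
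\end{equation}
The function $I_V$ does not depend on the signs $\sigma_i$. Its integrand at small $z$ is a sum of powers $z^{\Sigma-d-1+2j}$, with $j=0,1,\dots$ and all choices of signs in $\Sigma$. By \eqref{nonres} it is finite after analytic continuation. It is even under reversal of all momenta, and $\overline{I_V}=I_{\bar V}$.

\subsection{Anomalous dimensions at all spins}\label{anom}

Now take four fields of equal mass, with $d\geq3$ and $\Re\nu<d/4$. The vertex need not be symmetric. For an exchanged operator of dimension $\D=\tau+\ell$, define
\begin{equation}
x=\frac\tau2+\ell,\qquad y=\frac\tau2-h+1 .
\end{equation}
For the pair $(12)$, define
\begin{equation}\label{b}
\alpha=\frac{\D_1+\D_2}2-h,\qquad \beta=\frac{\D_1-\D_2}2,\qquad
b_{12}=\Gamma(x+\alpha)\,\Gamma(x\pm\beta)\,\Gamma(1+\alpha-y),
\end{equation}
and likewise for $(34)$. Here $\Gamma(x\pm\beta)$ means $\Gamma(x+\beta)\Gamma(x-\beta)$. Appendix \ref{appA} shows that, with the usual kinematic prefactor removed,
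\begin{equation}\label{pw}
W_V^\sigma=\prod_i\frac{C_{\D_i}}{\Gamma(\D_i)}\sum_\ell\int_{h-i\infty}^{h+i\infty}\frac{d\D}{2\pi i}\,F_{V,\ell}(\tau)\,u\,b_{12}b_{34}\,G_{\D,\ell},\qquad
u=\frac{\Gamma(\D-1)}{\Gamma(\D-h)\Gamma(2x)\Gamma(2x-1)}.
\end{equation}
The sum is finite. The conformal blocks $G_{\D,\ell}$ have a leading OPE coefficient independent of $\D$. The function $F_{V,\ell}$ is linear in $V$, rational in $\tau$, and \emph{independent of the signs} $\sigma_i$.

The generalised free OPE coefficient for two distinct operators, with two-point functions $C_{\D_i}/|\x|^{2\D_i}$, is \cite{FK}
\begin{equation}
P_{12}=\frac{C_{\D_1}C_{\D_2}\,(\D_1-h+1)_n(\D_2-h+1)_n(\D_1)_{\ell+n}(\D_2)_{\ell+n}}
{n!\,\ell!\,(\ell+h)_n(2\alpha+n+1)_n(\D-1)_\ell\,(2\alpha+h+n+\ell)_n}
\end{equation}
at $\tau=\D_1+\D_2+2n$. For identical operators and even spin it is $2P_{12}$. At this twist, $y=\alpha+n+1$ and $x=\alpha+h+n+\ell$. Writing out the Pochhammer symbols gives
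\begin{equation}\label{P}
P_{12}\propto\Big(\frac{C_{\D_1}C_{\D_2}}{\Gamma(\D_1)\Gamma(\D_2)}\Big)^2\,\frac{u\,\Gamma(2x)}{\Gamma(2y-1)}\,r(x)\,r(y),\qquad
r(x)=\frac{\Gamma(x+\alpha)\Gamma(x\pm\beta)}{\Gamma(x-\alpha)},
\end{equation}
where the omitted factor depends only on $d$ and $\ell$.

\begin{lemma}\label{universal}
There are non-zero constants $\mathcal N_\ell$, depending only on $d$ and $\ell$, for which the function
\begin{equation}\label{gamma}
\gamma_V(\tau,\ell)=\mathcal N_\ell\,F_{V,\ell}(\tau)\,\rho_\ell(\tau),\qquad
\rho_\ell(\tau)=\frac{\Gamma(2y-1)}{\Gamma(2x)}\,\frac{\Gamma(x)^2\,\Gamma(x\pm\nu)}{\Gamma(y)^2\,\Gamma(y\pm\nu)},
\end{equation}
has the following property for every choice of signs. Suppose that
\[
\tau_0=\D_1+\D_2+2n=\D_3+\D_4+2n'
\]
with integers $n,n'\geq0$, and that $\tau_0\notin\{d-1,d-2,\dots\}$. Then the coefficient of $\partial_\D G_{\D,\ell}$ at twist $\tau_0$ in $-W_V^\sigma$ is $\pm2\sqrt{P_{12}P_{34}}\,\gamma_V(\tau_0,\ell)$. If the two pairs have the same dimensions, it is $2P_{12}\gamma_V(\tau_0,\ell)$.
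\end{lemma}

\begin{proof}
Close the contour in \eqref{pw} to the right. In this half-plane the blocks have poles only at integer twists $\tau\leq d-2$, so they are regular at $\tau_0$. The product $u\,b_{12}b_{34}$ has exactly a double pole there, which comes from
\[
\Gamma(1+\alpha-y)\simeq\frac{(-1)^{n}}{\Gamma(y-\alpha)}\,\frac{2}{\tau_0-\tau}
\]
and the corresponding factor for $(34)$.

The function $F_{V,\ell}$ is regular at $\tau_0$. Otherwise some block would contribute at least two powers of the logarithm of the small cross-ratio. At the lowest twist where this occurs, such terms cannot cancel, because the leading terms of blocks of different spin are linearly independent. But a polynomial Mellin amplitude produces at most double poles in $s$, and hence at most one logarithm.

Now divide the coefficient of the double pole by $\sqrt{P_{12}P_{34}}$, using \eqref{P}. The factors $u$ and $C_{\D_i}/\Gamma(\D_i)$ cancel. Up to a constant and the sign $(-1)^{n+n'}$, what remains is
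\[
F_{V,\ell}(\tau_0)\,\frac{\Gamma(2y-1)}{\Gamma(2x)}\prod_{(12),(34)}
\left[\frac{\Gamma(x\pm\alpha)\Gamma(x\pm\beta)}{\Gamma(y\pm\alpha)\Gamma(y\pm\beta)}\right]^{1/2}.
\]
For each of the pairs $++$, $+-$ and $--$, the four numbers $\pm\alpha,\pm\beta$ are $0,0,\nu,-\nu$ in some order. This gives \eqref{gamma}. For equal pairs, $n=n'$ and no square root is needed.
\end{proof}

Thus a single function of the twist governs all three double-trace towers. For $d=3$ and $\nu=\frac12$, the duplication formula gives
\begin{equation}\label{rhocc}
\rho_\ell(\tau)=4^{-2\ell-1}(\tau-1)_{2\ell},
\end{equation}
so $\gamma_V$ is rational in $\tau$.

\section{Boundary perspective}\label{boundary}

\subsection{Positivity}

Call a normal-ordered monomial \emph{mixed} if it contains at least one $a^\dagger$ and at least one $a$.

\begin{lemma}\label{pos}
Assume (F). Then (P) holds if and only if $\vev{\cdot}_1$ vanishes on all mixed monomials.
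\end{lemma}

\begin{proof}
A mixed monomial has the form $a(v)^\dagger Y$, where $v$ is a smearing function and the monomial $Y$ ends in an annihilation operator. For every complex $t$, the operator $X=a(v)+tY$ annihilates the Fock vacuum. By (F) we have $\vev{a(v)^\dagger a(v)}_1=0$, so (P) gives
\begin{equation}
2\Re\big(t\,\vev{a(v)^\dagger Y}_1\big)+|t|^2\vev{Y^\dagger Y}_1\geq0 .
\end{equation}
Taking $t$ small with arbitrary phase forces $\vev{a(v)^\dagger Y}_1=0$.

Conversely, suppose $\vev{X^\dagger X}_0=0$. Then the normal-ordered form of $X$ has no term free of annihilation operators, so $X=\sum_jY_j\,a(v_j)$. Hence $X^\dagger X=\sum_{i,j}a(v_i)^\dagger Y_i^\dagger Y_j\,a(v_j)$. Normal ordering $Y_i^\dagger Y_j$ leaves only mixed monomials, and so $\vev{X^\dagger X}_1=0$.
\end{proof}

Normal ordering removes the free contractions, and a product of two connected correlators is of order $g^2$. The value of $\vev{\cdot}_1$ on a normal-ordered monomial is therefore the connected correlator at order $g$.

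\subsection{Solutions to crossing and positivity}\label{solve}

We now prove the boundary part of Theorem \ref{thm1}. By (C), Section \ref{mellin} and \eqref{WI}, for each choice of signs there is a vertex $V_\sigma$ such that
\begin{equation}
\Big\langle\prod_i\frac{O_{\sigma_i}(\k_i)}{c_{\sigma_i}(k_i)}\Big\rangle'_{1,\rm conn}=I_{V_\sigma}.
\end{equation}
So far these vertices are related only by permutations. By \eqref{O}, the operators $a_\k$ and $a^\dagger_{-\k}$ are combinations of $O_\pm(\k)/c_\pm(k)$ with coefficients independent of momentum. Since $I_V$ is linear in $V$, every connected correlator of oscillators is again the integral of a local vertex. In particular, we can define $V$ by
\begin{equation}\label{aaaa}
\vev{a_{\k_1}\cdots a_{\k_p}}_1'=e^{i\pi(d-1)/2}\,\pi^{-p/2}\,I_V .
\end{equation}
The left-hand side is symmetric in the oscillators of each species, so we may symmetrise $V$. Complex conjugation gives
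\begin{equation}\label{adag}
\vev{a^\dagger_{-\k_1}\cdots a^\dagger_{-\k_p}}_1'=e^{-i\pi(d-1)/2}\,\pi^{-p/2}\,I_{\bar V}.
\end{equation}
By Lemma \ref{pos}, condition (P) says that all other connected oscillator correlators vanish. Since \eqref{O} is invertible, this is equivalent to
\begin{equation}
\vev{O_{\sigma_1}\cdots O_{\sigma_p}}'_{1,\rm conn}=\big(ie^{i\theta}I_{\bar V}-ie^{-i\theta}I_V\big)\prod_i\frac{c_{\sigma_i}(k_i)}{\pi}.
\end{equation}
By \eqref{WI}, this is \eqref{main}.

Given (P), condition (R) says that \eqref{adag} equals $(-1)^{d+1}$ times \eqref{aaaa}. This is the statement $I_{\bar V}=I_V$, which holds exactly when $V$ can be replaced by its real part. Then \eqref{main} reduces to \eqref{sine}. Condition (R) cannot be omitted, because $V=i\phi^4$ solves (F), (C) and (P).

It remains to identify \eqref{sine} with the in-in correlators of $V$. This is the known bulk result \cite{ST1,ST2,DGK}, which we rederive in our conventions in Section \ref{inin}.

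\subsection{Anomalous dimension constraints}

We next prove Theorem \ref{thm2}. The equivalence of (a) and (c) is a special case of Theorem \ref{thm1}, so we compare (a) with (b).

The rescaled operators $\mathcal O_\pm=\sqrt{\kappa_\pm}\,O_\pm$ have two-point functions $C_{\D_\pm}/|\x|^{2\D_\pm}$. The rescaling does not affect the eigenvalues of $M_{n,\ell}$ or $\gamma^{\rm pure}_{n,\ell}$. By Section \ref{mellin}, there are unique real vertices $A$, $B$ and $E$ such that
\begin{equation}\label{ABE}
\vev{\mathcal O_+^4}_1=-\tfrac12W_A^{++++},\qquad
\vev{\mathcal O_-^4}_1=-\tfrac12W_B^{----},\qquad
\vev{\mathcal O_+^2\mathcal O_-^2}_1=-\tfrac12W_E^{++--}.
\end{equation}
Crossing makes $A$ and $B$ fully symmetric. It makes $E$ symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$.

Here $\kappa_\pm=\mp2$, and $\sin\theta$ equals $1$, $1$ and $-1$ for the three correlators in \eqref{ABE}. It vanishes for correlators with an odd number of $O_+$. Comparing with \eqref{sine}, we see that (a) is equivalent to
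\begin{equation}\label{equal}
A=B=E .
\end{equation}

Let $E'$ be $E$ with its legs relabelled to the order $+--+$. Applying Lemma \ref{universal} to \eqref{ABE} gives
\begin{equation}\label{M}
M_{n,\ell}=\frac12\begin{pmatrix}\gamma_B&\pm\gamma_E\\ \pm\gamma_E&\gamma_A\end{pmatrix}_{\tau=4+2n},\qquad
\gamma^{\rm pure}_{n,\ell}=\gamma_{E'}(3+2n,\ell).
\end{equation}
The relative factor of two arises because the free OPE coefficient is $2P_{12}$ for identical operators and $P_{12}$ for distinct ones. For odd $\ell$, the entries of $M_{n,\ell}$ vanish by the $1\leftrightarrow2$ symmetry. By \eqref{rhocc}, $\gamma^{\rm pure}_{n,\ell}$ is rational in $n$, and $n\to n+\frac12$ moves its twist to $4+2n$. The constraints \eqref{DHL} thus read
\begin{equation}\label{two}
\gamma_A\gamma_B=\gamma_E^2,\qquad \gamma_A+\gamma_B=2\gamma_{E'}\qquad\text{at }\tau=4,6,8,\dots\text{ and all }\ell .
\end{equation}
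If \eqref{equal} holds, then $E'=E$ and both equations are satisfied.

For the converse, we first note that a vertex is determined by these values of $\gamma_V$. Suppose $\gamma_V(4+2n,\ell)=0$ for all $n$ and $\ell$. Since $\rho_\ell(4+2n)\neq0$, each rational function $F_{V,\ell}$ has infinitely many zeros and so vanishes. Then $W_V^\sigma=0$ by \eqref{pw}, and $V=0$ by Section \ref{mellin}.

The second equation in \eqref{two} therefore gives $E'=\frac12(A+B)$. This vertex is fully symmetric, so $E=E'$. The first equation becomes
\begin{equation}
0=\tfrac14(\gamma_A+\gamma_B)^2-\gamma_A\gamma_B=\tfrac14\,\gamma_{A-B}^2 .
\end{equation}
Hence $A=B=E$, which proves Theorem \ref{thm2}.

\subsection{Comparison with spin 0 and spin 2}

The explicit results of \cite{DHL} give two independent checks.

First, suppose that $\mathcal M_{----}$ has total degree $N$. The operators of \cite{DHL} are $\mathcal O_-/\sqrt{C_1}$ and $i\mathcal O_+/\sqrt{C_2}$, where $C_2=2C_1$. Equations \eqref{top} and \eqref{equal} then fix the ratio of the highest-degree parts of the amplitudes:
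\begin{equation}
\mathcal M_{----}:\mathcal M_{++--}:\mathcal M_{++++}=1:-(2N+1):(2N+1)(2N+3).
\end{equation}
For $N=0,2,3$ this gives $1:-1:3$, $1:-5:35$ and $1:-7:63$. These match the three solutions found in \cite{DHL}.

Second, consider the solution with $\mathcal M_{----}=s^2+t^2+u^2$, where $s,t,u$ are the Mellin--Mandelstam variables. With $T=\tau(\tau-3)$, the data in Appendix C of \cite{DHL} combine into
\begin{equation}
\tfrac12\gamma_V(\tau,\ell)=\tfrac19\big(5T^2+34T+96\big)\,\delta_{\ell,0}+\tfrac1{45}(\tau-1)_4\,\delta_{\ell,2}.
\end{equation}
At $\tau=4+2n$ this equals both diagonal entries of their mixing matrix. At $\tau=3+2n$ it equals half of their $\gamma^{\rm pure}$, as \eqref{M} requires.

\section{Bulk perspective}\label{bulk}

\subsection{In-in correlators}\label{inin}

The substitution $z=i|\eta|$ takes the de Sitter metric to minus the EAdS metric. We therefore associate with $V$ the de Sitter interaction $V_{\rm dS}$ obtained by reversing the sign of each inverse metric. Let $\mathcal V=\int\sqrt{-g}\,{:}V_{\rm dS}{:}$, and add $-g\mathcal V$ to the action. At first order the in-in formula is
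\begin{equation}
\vev X_1=-i\vev{X\mathcal V}_0+i\vev{\mathcal V X}_0 ,
\end{equation}
with any power divergences at $\eta=0$ defined by analytic continuation.

Both terms vanish when $X$ is a mixed monomial. For $X=a_{\k_1}\cdots a_{\k_p}$ only the first term contributes, and each contraction supplies a factor $f_{k_i}(i|\eta|)e^{-i\k_i\cdot\x}/\sqrt\pi$. These functions decay for $\Re z>0$, so the contour in $z=i|\eta|$ can be rotated to the positive real axis. Since $d|\eta|/|\eta|^{d+1}=e^{i\pi d/2}dz/z^{d+1}$, we obtain
\begin{equation}
\vev{a_{\k_1}\cdots a_{\k_p}}_1'=-i\,e^{i\pi d/2}\,\pi^{-p/2}I_V .
\end{equation}
This is \eqref{aaaa}, and its conjugate is \eqref{adag}. The proof of Theorem \ref{thm1} is complete.

\subsection{General mass}

Take one scalar with $d\geq3$, $\Re\nu<d/4$ and $2\nu\notin\mathbb Z$. The three double-trace towers are then non-degenerate. Equation \eqref{sine} and Lemma \ref{universal} give, for any symmetric quartic vertex and any even spin,
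\begin{equation}\label{general}
\gamma^{\pm\pm}_{n,\ell}=g\,\frac{\sin\pi(h\pm2\nu)}{2\sin^2\pi\nu}\,\gamma_V(2\D_\pm+2n,\ell),\qquad
\gamma^{+-}_{n,\ell}=-g\,\frac{\sin\pi h}{\sin^2\pi\nu}\,\gamma_V(d+2n,\ell).
\end{equation}
The odd-spin operators have no anomalous dimension at this order. Equation \eqref{general} generalises the cross-channel constraint. For $\phi^4$ theory, spin-0 anomalous dimensions were computed earlier in \cite{LPVS}.

For these masses, no condition on first-order anomalous dimensions can replace positivity. The correlators $\vev{O_+O_+O_+O_-}$ and $\vev{O_+O_-O_-O_-}$ contain no logarithms, because in every channel the two towers differ in twist by $2\nu\notin2\mathbb Z$. Their Mellin amplitudes can therefore be changed without affecting any anomalous dimension. They also cannot both be set to zero, since their coefficients $\sin\pi(h\pm\nu)$ in \eqref{sine} vanish together only if $2\nu\in\mathbb Z$. Conditions (P) and (R) fix them.

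\subsection{Massless scalars}

We now prove Theorem \ref{thm3}. Lemma \ref{pos} does not use (C), so it applies at $\nu=\frac32$. Together with (R), it shows that all correlators are determined by one function,
\begin{equation}
\psi=\vev{a_{\k_1}\cdots a_{\k_4}}_1'=\vev{a^\dagger_{-\k_1}\cdots a^\dagger_{-\k_4}}'_1,\qquad
\vev{O_+O_+O_+O_+}_1'=\frac{2\psi}{\pi^2}\prod_ic_+(k_i).
\end{equation}
The map \eqref{top} from vertices to Mellin amplitudes is regular and invertible near $\D_i=3$. The hypothesis therefore says that
\begin{equation}
\psi=-\pi^{-2}\lim_{\epsilon\to0}I_{V(\epsilon)},\qquad \D_-=\epsilon,\quad\D_+=3-\epsilon,
\end{equation}
for a real symmetric vertex $V(\epsilon)$ analytic in $\epsilon$.

The leading terms of symmetric vertices are polynomials in $s^2+t^2+u^2$ and $s^3+t^3+u^3$, with $s+t+u=0$. Each such polynomial without a constant term is a sum of multiples of $s^2$, $t^2$ and $u^2$. Moreover, $s^2$ is the leading term of $(\nabla\phi_1\cdot\nabla\phi_2)(\nabla\phi_3\cdot\nabla\phi_4)$. By induction on the number of derivatives, we can write
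\begin{equation}
V(\epsilon)=\lambda(\epsilon)\,\phi_1\phi_2\phi_3\phi_4+V_{\rm sh}(\epsilon),
\end{equation}
where every field in $V_{\rm sh}$ is differentiated.

At $\epsilon=0$ each differentiated mode is $O(z)$ in an orthonormal frame, so $I_{V_{\rm sh}(0)}$ converges. For small $\epsilon$, the only exponent in the integrand that approaches $-1$ is $-1+2\epsilon$. It arises when one mode contributes $z^{3-\epsilon}$ and the other three contribute $z^\epsilon$, and it produces a pole $1/(2\epsilon)$.

For $V_{\rm sh}$ the coefficient of this pole is $O(\epsilon^3)$, because each $z^\epsilon$ is differentiated. The coefficients of the more singular powers also vanish as $\epsilon\to0$, and those powers produce no poles. Hence $I_{V_{\rm sh}(\epsilon)}\to I_{V_{\rm sh}(0)}$. The non-derivative term contributes $\lambda(\epsilon)\,[R/(2\epsilon)+O(1)]$, where
\begin{equation}
R=\sum_ic_+(k_i)\prod_{j\neq i}c_-(k_j)\ \propto\ \frac{\sum_ik_i^3}{\prod_ik_i^{3/2}}.
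\end{equation}
This is the familiar infrared divergence of massless $\phi^4$ theory \cite{BMS}. The limit thus exists if and only if $\lambda(0)=0$, and then
\begin{equation}
\psi=-\pi^{-2}\Big(I_{V_{\rm sh}(0)}+\tfrac12\lambda'(0)\,R\Big).
\end{equation}
By Section \ref{inin}, the first term is produced by the shift-symmetric interaction $V_{\rm sh}(0)$.

For the second term, let $Q=\int d^3x\,{:}O_-^3O_+{:}$ and transform $X\to e^{-ig\xi Q}Xe^{ig\xi Q}$. Since $[O_-,O_+]$ is proportional to a delta function, this shifts $O_-$ by a multiple of $g\xi\,O_-^3$. The mixed correlators remain zero, and by \eqref{O} the function $\psi$ changes by
\begin{equation}
i\xi\,\vev{a_{\k_1}\cdots a_{\k_4}Q}_0'=6\xi R/\pi^2 .
\end{equation}
The choice $\xi=-\lambda'(0)/12$ accounts for the second term, which proves Theorem \ref{thm3}.

\section{Conclusion}\label{conclusion}

Crossing and bounded spin make each late-time correlator local in EAdS. Positivity then forces all of them to come from one de Sitter vertex, and a discrete symmetry makes its couplings real. For a conformally coupled scalar in dS$_4$, this is equivalent to the unmixing and cross-channel constraints of \cite{DHL} at every order in the derivative expansion. For a massless scalar, infrared finiteness leads to the shift-symmetric EFT.

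Like the results of \cite{HPPS,DHL}, ours concern contact interactions at first order in the coupling. Exchange and loop diagrams have non-polynomial Mellin amplitudes, and at higher orders the mixed oscillator correlators need not vanish. Positivity would then bound them in terms of lower-order data, and it would be interesting to learn how much of the theory these bounds determine. Lemma \ref{pos} uses only the oscillator algebra, so it may also be useful for spinning fields.

\appendix

\section{Partial wave expansion}\label{appA}

We derive \eqref{pw} from three results of \cite{CGP}.
\begin{enumerate}
\item The identity on symmetric traceless rank-$J$ tensors is a sum over $\ell\leq J$ of integrals over real $\mu$. Each integrand is a transverse traceless harmonic function $\Omega_{\mu,\ell}$ with $J-\ell$ gradients at each end. Its coefficient is a rational function of $\mu^2$ that depends only on $d$, $J$ and $\ell$.
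\item The function $\Omega_{\mu,\ell}$ is a boundary integral of two spin-$\ell$ bulk-to-boundary propagators of dimensions $h\pm i\mu$. It also equals $i\mu/2\pi$ times the difference of the corresponding bulk-to-bulk propagators. The propagators are normalised by
\[
C_{\D,\ell}=\frac{(\D+\ell-1)\,\Gamma(\D-1)}{2\pi^h\,\Gamma(\D+1-h)}.
\]
\item For a spin-$\ell$ field $H$ of dimension $\D$, the vertex $\phi_1\nabla^{\mu_1}\cdots\nabla^{\mu_\ell}\phi_2\,H_{\mu_1\cdots\mu_\ell}$ has three-point coefficient
\[
B_{12}\propto\frac{C_{\D_1}C_{\D_2}}{\Gamma(\D_1)\Gamma(\D_2)}\,\frac{C_{\D,\ell}}{\Gamma(\D+\ell)}\;b_{12},
\]
with $b_{12}$ as in \eqref{b}. The omitted factor depends only on $d$ and $\ell$.
\end{enumerate}

By Section \ref{mellin}, we may use a basis of vertices in which a symmetric tensor bilinear in $\phi_1,\phi_2$ is contracted with one bilinear in $\phi_3,\phi_4$. Symmetrising the derivatives changes a vertex only by terms with fewer derivatives. Decompose the tensors into traceless parts, insert the identity between them, and split $\Omega_{\mu,\ell}$. Each term now contains two cubic diagrams, each with two scalars and a transverse traceless field $H$ of dimension $\D=h\pm i\mu$.

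Covariant derivatives of a bulk-to-boundary propagator are bounded by a constant times its norm. All the cubic integrals therefore converge absolutely when the non-derivative one does. This requires $\Re(\D_1+\D_2)>h$ and $|\Re(\D_1-\D_2)|<h$, and both hold for $\Re\nu<d/4$. We may thus integrate by parts without boundary terms.

Each cubic vertex reduces to the one in item 3 by induction on the number of derivatives. A contraction $\nabla_i\cdot\nabla_j$ between two fields is replaced by $\frac12(\nabla_k^2-\nabla_i^2-\nabla_j^2)$, where $k$ labels the third field. The Laplacians are then evaluated using the field equations. A derivative contracted with $H$ is moved from $\phi_1$ to $\phi_2$ using transversality. Commuting derivatives produces only terms with fewer derivatives.

The resulting coefficient is a polynomial in $\mu^2$ and in $\D_i(\D_i-d)=-m^2$. It is therefore the same for $\D_+$ and $\D_-$. We define $F_{V,\ell}$ by multiplying these polynomials by the rational coefficients in item 1 and summing.

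Finally, the boundary integral of the two three-point functions is a conformal block plus its shadow. The two contribute equally after integration over $\mu$. By item 2, the coefficient of the block is proportional to $(\D-h)B_{12}B_{34}/C_{\D,\ell}$. Since
\[
\frac{(\D-h)\,C_{\D,\ell}}{\Gamma(\D+\ell)^2}=\frac{u}{2\pi^h},
\]
we obtain \eqref{pw} after absorbing constants into $F_{V,\ell}$.

\section{Corrections to two-point functions}\label{appB}

Condition (F) rules out an occupation number of order $g$. Here we allow one,
\[
\vev{a^\dagger_\k a_{\k'}}_1=n_0\,(2\pi)^d\delta(\k-\k'),
\]
where $n_0$ is finite, and constant by scale invariance. Corrections to $\vev{aa}$ play no role in the argument. We take one scalar with $\Re\nu<d/4$, and suppose that the only other connected correlators at order $g$ are four-point functions obeying (C). We show that (P) still forces the mixed four-point functions to vanish. Section \ref{solve} then applies unchanged.

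First let $X=a(v)+tY$, where $Y$ is a product of three annihilation operators. There is no connected six-point function, so $\vev{Y^\dagger Y}_1=0$. Condition (P) at large $t$ then gives $\vev{a^\dagger aaa}_1=0$.

By the first step of Section \ref{solve}, the remaining mixed correlator is
\[
\vev{a^\dagger_{\k_1}a^\dagger_{\k_2}a_{\k_3}a_{\k_4}}_1'=I_U(-\k_1,-\k_2,\k_3,\k_4)
\]
for some vertex $U$. Let $D(\k_1,\k_2)=I_U(-\k_1,-\k_2,\k_1,\k_2)$ be its diagonal. Taking $X$ quadratic in $a$ shows that $I_U$ is a positive kernel at each total momentum. Hence $D\geq0$, and
\begin{equation}\label{CS}
|I_U(-\k_1,-\k_2,\k_3,\k_4)|^2\leq D(\k_1,\k_2)\,D(\k_3,\k_4).
\end{equation}

The next inequality is of the kind used for reduced density matrices \cite{GP}. Let $\hat N=\sum_ja(e_j)^\dagger a(e_j)$ for finitely many orthonormal functions $e_j$, and take $X=(1-\hat N)a(v)$. We have $(1-\hat N)^2=1-\hat N+{:}\hat N^2{:}$, and the last term contributes a vanishing six-point function. Thus (P) gives
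\[
\sum_j\vev{a(v)^\dagger a(e_j)^\dagger a(e_j)a(v)}_1\leq n_0\|v\|^2 .
\]
As the $e_j$ exhaust a basis, the left-hand side becomes the trace of a positive continuous kernel, which is the integral of its diagonal. The function $D$ is rotation invariant and homogeneous of degree $-d$. For any unit vector $\mathbf e$ we conclude that
\begin{equation}\label{trace}
\int\frac{d^dq}{q^d}\,D(\q,\mathbf e)=\int d^dk\,D(\mathbf e,\k)\leq(2\pi)^dn_0<\infty .
\end{equation}

Suppose now that $U\neq0$. By \eqref{f}, as $q\to0$,
\[
I_U(-\q,-\mathbf e,\k_3,\q+\mathbf e-\k_3)=c_-(q)J_-+c_+(q)J_++O(q^{1-\Re\nu}),
\]
where $J_\pm$ is the integral in \eqref{WI} with the first mode replaced by $z^{\D_\pm}$. These integrals converge because $4\Re\D_->d$.

The function $z^{\D_-}$ is the bulk-to-boundary propagator from the point at infinity. Up to non-zero factors, $J_-$ is therefore the Fourier transform of $W_U^{-+++}$ with $\x_1=\infty$. By conformal invariance this limit determines $W_U^{-+++}$, which is non-zero by Section \ref{mellin}. We can thus choose $\k_3\neq0,\mathbf e$ with $J_-\neq0$. For small $q$, equation \eqref{CS} then gives
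\[
D(\q,\mathbf e)\geq{\rm const}\times\big|c_-(q)J_-+c_+(q)J_++O(q^{1-\Re\nu})\big|^2
\]
with a positive constant. For real $\nu$, the right-hand side grows like $q^{-2\nu}$. For imaginary $\nu$, it approaches a periodic function of $\log q$ with positive mean. In both cases the first integral in \eqref{trace} diverges at $q=0$. This is a contradiction, so $U=0$.

\end{document}
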